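# Creeping domain walls in random-bond disorder are rougher than at equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness that a ferroelectric domain wall acquires as it moves limits how closely walls can be packed in a memory. We study a $d$-dimensional elastic wall in homogeneous random-bond disorder, driven from a straight electrode edge by a uniform or fringing field at low positive temperature $T$. For the full Langevin dynamics, we prove that a creeping wall has width at least $r^{(4-d)/3}$ over every window of size $r$ away from the ends of the track. This holds up to logarithmic factors, for $r$ up to a power of $1/T$. For a line the exponent is 1, whereas the equilibrium value is 2/3. In a field gradient, we also prove that the width overshoots its own equilibrium value by a power of $1/T$. Excess roughening therefore requires no change in the disorder landscape.

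---

Domain walls in ferroelectric films can be created and displaced by electric fields, which makes them candidates for mobile information carriers [1]. In a racetrack device the space occupied by a wall is set by its meandering, so one needs to know how much a wall roughens in transit.

The standard description treats the wall as an elastic interface in a random potential. At equilibrium its width over a distance $r$ scales as $r^\zeta$, with $\zeta=2/3$ for a line in random-bond disorder [2]. For ground states in dimensions $d\le3$, the bound $\zeta\le(4-d)/4$ is a theorem [3]. Below the depinning field, the wall advances by thermally activated creep.

Rapin *et al.* [4] drove initially flat walls away from planar electrodes on Pb(Zr$_{0.2}$Ti$_{0.8}$)O$_3$ and identified them as monoaffine lines in random-bond disorder. They saw $\zeta$ rise from 0.5–0.6 to 0.7–0.8, and attributed this to relaxation towards equilibrium as the wall leaves a region altered by the field. Theory suggests another possibility. Narayan and Fisher argued that random-bond disorder acts as random-field disorder at zero-temperature depinning, and arrived at $\zeta=(4-d)/3$ [5]. Renormalisation calculations [6] predict depinning roughness at large scales during creep as well. Simulations of effective activated dynamics support this, with $\zeta\approx1.25$ for a line, first as $T\to0^+$ [7,8] and recently at positive temperature [9]. Magnetic walls have been analysed in these terms [10]. Rigorous work on driven interfaces has instead concentrated on pinning and propagation at zero temperature [11,12]. We know of no earlier proof that a creeping wall is rougher than an equilibrated one.

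Here, we give such a proof. It assumes no creep law, no scaling form and no rule for selecting activated events. It applies at every pulse duration in the Arrhenius range and to every window of the wall at once.

The wall has displacements $u_z\in[0,\Lambda]$, with $z\in(\mathbb Z/N\mathbb Z)^d$ and $d\le3$. The electrode edge is at 0 and the track ends at $\Lambda$. In reduced units the energy is

$$H(u)=\frac12\sum_{\langle z,z'\rangle}(u_z-u_{z'})^2+\sum_z\Big[V_z(u_z)-\int_0^{u_z}f(v)\,dv\Big]. \tag{1}$$

The random-bond potential is $V_z=\rho*\xi_z$. The $\xi_z$ are independent white noises, and $\rho\ge0$ is a fixed, smooth, nonzero function supported in $[-\frac12,\frac12]$. The wall starts from $u=0$ and obeys

$$du_z=\big[\Delta u_z+f(u_z)-V_z'(u_z)\big]dt+\sqrt{2T}\,d\beta_z, \tag{2}$$

with reflection at 0 and $\Lambda$. Here $\Delta$ is the lattice Laplacian and the $\beta_z$ are independent Brownian motions.

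Write $\ell=\ln(1/T)$, and fix any $A\ge1$ and $0<U_0<U_1$. We assume

$$N,\Lambda\le T^{-A},\qquad |f|\le\ell,\qquad |f'|\le\kappa\le1,\qquad t=e^{U/T},\quad U_0\le U\le U_1,$$

where $f$ is continuously differentiable and $t$ is the pulse duration. A uniform field has $\kappa=0$, and a fringing field $f_0e^{-u/\lambda}$ has $\kappa=f_0/\lambda$. Set

$$\zeta_*=\frac{4-d}{3},\qquad r_*=\min\big\{N,\ \kappa^{-1/2},\ (T\ell^6)^{-3/(4d+2)}\big\}.$$

All statements hold for sufficiently small $T$, uniformly in $N,\Lambda,f,U$. An event has *overwhelming probability* if its probability over disorder and noise is at least $1-e^{-c\ell^2}$ for a constant $c>0$.

**Theorem 1.** *With overwhelming probability the following holds. For every integer $r$ with $\ell^{10/\zeta_*}\le r\le r_*$, and every cube $\Gamma$ of side $r$ on which $r^{\zeta_*}\le u_z(t)\le\Lambda-r^{\zeta_*}$,*

$$\max_\Gamma u_z(t)-\min_\Gamma u_z(t)\ \ge\ r^{(4-d)/3}\,\ell^{-8}. \tag{3}$$

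This quantifies progressive roughening. A stretch of size $r$ that has travelled at least $D=r^{\zeta_*}$, and is at least as far from the end of the track, has width at least $D/\ell^8$.

Experiments usually measure $B(r,t)=\mathbb E|u_{z+r}(t)-u_z(t)|^2$ and its higher-moment analogues. For a line we bound all of them.

**Theorem 2.** *Let $d=1$. Suppose that, with probability at least $1/2$, $r_*\le u_z(t)\le\Lambda-r_*$ on a given segment of $\lfloor r_*\rfloor$ sites. Then for all integers $1\le r\le r_*^{1/2}\ell^{-6}$ and all $k\ge1$,*

$$\big(\mathbb E|u_{z+r}(t)-u_z(t)|^k\big)^{1/k}\ge r\,\ell^{-9}.$$

*In particular, $B(r,t)\ge r^2\ell^{-18}$.*

When $r_*$ is a power of $1/T$, this excludes every law $B\propto r^{2\zeta}$ with $\zeta<1$ over this range, unless its prefactor also grows as a power of $1/T$.

For a linearly decreasing field, we can verify the conditions on the wall's position and compare the same wall with its equilibrium state.

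**Theorem 3.** *Let $d\in\{1,2\}$, and fix $0<\alpha<3/(4d+2)$. Take $R=\lfloor T^{-\alpha}\rfloor\le N$, $\Lambda=\ell R^2$ and $f(u)=(\Lambda/2-u)/R^2$. Each of the following has overwhelming probability.*

*(a) At time $t$ the wall lies in $[\Lambda/3,2\Lambda/3]$, and its width on every cube of side $R$ is at least $R^{(4-d)/3}\ell^{-8}$.*

*(b) In the Gibbs state, reached as $t\to\infty$, one has $\max_z|u_z-\Lambda/2|\le R^{(4-d)/4}\ell^3$.*

The width is therefore not monotone in time. It starts at zero, exceeds its equilibrium value by a factor of at least $R^{(4-d)/12}/(2\ell^{11})$, and eventually falls back.

The proofs are in the Supplementary Material, and the mechanism is as follows. The potential contains sparse, strongly concave spots, which we call *gates*. A metastable segment cannot sit in a gate. Add a sawtooth potential that has slope $\delta$ between gates and resets inside them. Every metastable segment feels a uniform opposing force $\delta$, yet the added potential stays small, as random-bond statistics require.

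For a segment of size $L$ and width $W$, this change is statistically undetectable when $\delta^2L^dW\ll1$. The extra force suffices to bend the segment into a parabola if $\delta\gtrsim W/L^2$. Both conditions can hold when $W\ll L^{(4-d)/3}$. If such flat segments were common, their bent versions would be common too, and would have stopped the wall before it arrived.

The detectability estimate follows the idea of Chayes *et al.* [13], applied to depinning in Ref. [5]. Gaussian shifts of the disorder were used for ground states in Ref. [3], and barriers assembled from parabolic pieces appear in Ref. [11]. The new ingredients are the gates and the passage from finite-temperature dynamics to a local stability event.

These results show that the model adopted in Ref. [4] does not retain its equilibrium roughness while it creeps. Roughness beyond equilibrium is thus not, by itself, evidence of modified disorder. The results do not exclude such modification in the sample, and they do not fit its measured exponents. They are asymptotic in $T$, carry large logarithmic factors, and omit dipolar interactions. They also fall short of the numerical value 1.25, and do not cover vanishing drive at fixed temperature.

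For racetrack memories, the conclusion is that making the disorder spatially homogeneous does not remove the broadening. Within the range of Theorem 1, a creeping line acquires a width comparable, up to logarithms, to the distance it has travelled.

## Data Availability Statement

No data were generated in this study.

## References

1. G. Catalan, J. Seidel, R. Ramesh and J. F. Scott, Rev. Mod. Phys. **84**, 119 (2012).
2. D. A. Huse and C. L. Henley, Phys. Rev. Lett. **54**, 2708 (1985).
3. B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.
4. G. Rapin, S. Ehrensperger, C. Blaser, N. Caballero and P. Paruch, arXiv:2111.11136.
5. O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).
6. P. Chauve, T. Giamarchi and P. Le Doussal, Phys. Rev. B **62**, 6241 (2000).
7. A. B. Kolton, A. Rosso, T. Giamarchi and W. Krauth, Phys. Rev. Lett. **97**, 057001 (2006).
8. E. E. Ferrero, L. Foini, T. Giamarchi, A. B. Kolton and A. Rosso, Phys. Rev. Lett. **118**, 147208 (2017).
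9. G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso and D. Vandembroucq, arXiv:2604.17600.
10. M. P. Grassi *et al.*, Phys. Rev. B **98**, 224201 (2018).
11. N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).
12. T. Bodineau and A. Teixeira, arXiv:1311.5138.
13. J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
14. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
15. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory* (Princeton, 1970); E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge, 1989), Sec. 1.4.
16. R. Holley, S. Kusuoka and D. Stroock, J. Funct. Anal. **83**, 333 (1989).

---

# Supplementary material

### A. Scales, disorder and ordering of walls

The constants $c,C>0$ may change from line to line. They depend only on $d,\rho,A,U_0,U_1$, and on $\alpha$ in Section F. An intersection of $T^{-C}$ events of overwhelming probability again has overwhelming probability.

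**Scales.** For $r$ as in Theorem 1, define

$$L=\lfloor r/\ell^3\rfloor,\qquad W=L^{\zeta_*}\ell^{-4},\qquad w=\ell^2,\qquad K=\lceil\ell^2\rceil,$$

$$n=(2L+1)^d,\qquad \eta=nT\ell^2,\qquad \delta=12dKW/L^2.$$

Substitution gives, for small $T$,

$$W\ge \frac{r^{\zeta_*}}{2\ell^7}\ge2w,\qquad (4dK+2)W\le r^{\zeta_*}-1, \tag{S1}$$

$$3\ell\eta\le\delta\le1,\qquad \delta\sqrt{nW}\le C\ell^{-4}. \tag{S2}$$

The first inequality of (S2) uses $L^{(4d+2)/3}\le(T\ell^6)^{-1}$. The last uses $W^{3/2}=L^{2-d/2}\ell^{-6}$, and is where the value of $\zeta_*$ enters.

**Disorder.** Without changing its law, write $V=V^{(1)}+V^{(2)}$, where

$$V^{(1)}=\sqrt{1-\ell^{-2}}\;\rho*\xi^{(1)},\qquad V^{(2)}=\ell^{-1}\rho*\xi^{(2)},$$

and the two families of white noises are independent. Put $M=2U_1+2d+4$. A *gate* at site $z$ is an interval $[\gamma-2,\gamma+2]$, with centre $\gamma\in5\mathbb Z$, on which $(V_z^{(1)})''\le-M$.

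Different candidate intervals are gates independently. Each is a gate with probability at least $c$. Indeed, adding $-C(v-\gamma)^2\mathbf 1_{|v-\gamma|\le3}$ to $\xi^{(1)}_z$ makes this probability at least $1/2$, and that shift preserves null sets.

Call the medium *regular* on a set of sites and a height interval $I$ if, at each of those sites:

- $|V'|,|V''|\le\ell/10$ and $|(V^{(2)})''|\le1$ on $I$;
- every subinterval of $I$ of length $w$ contains a gate.

Gaussian tail bounds for suprema, together with the independence of gates, show that the medium is regular on the whole track with overwhelming probability. In a regular medium, the Hessian of $H$ has norm at most $\ell$ and $|\nabla H|\le T^{-C}$.

**Ordering.** We use the no-passing rule [14] in the following form. Let $X,X'$ solve equations of type (2) on a set of sites, with the same noise, and let $X\le X'$ initially and on the outer boundary of that set. Suppose that, whenever $X_z>X_z'$:

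- no reflection raises $X_z$ or lowers $X'_z$;
- the on-site force on $X_z$ exceeds that on $X'_z$ by at most a fixed multiple of $X_z-X'_z$.

Then $X\le X'$ at all times. To see this, apply Gronwall's inequality to $\sum_z(X_z-X'_z)_+^2$. The noise cancels, and the Laplacian and reflections contribute nonpositively.

### B. Metastability at the end of a pulse

Fix a medium regular on the whole track. Let $\nu\propto e^{-H/T}du$ be its Gibbs measure, and let $g_t$ be the density of $u(t)$ with respect to $\nu$.

**Lemma 1.** *For $t\ge2$, $\displaystyle\int|\nabla\sqrt{g_t}|^2\,d\nu\le T^{-C}/t$.*

*Proof.* At time 1, the law of driftless reflected motion has a density with respect to $\nu$ between $\exp(\pm T^{-C})$. The drift in (2) is at most $T^{-C}$. Hence the Girsanov density $Z$ on $[0,1]$ has $\mathbb EZ^2,\mathbb EZ^{-1}\le\exp(T^{-C})$ under the driftless law. By Jensen's inequality there is a $q$ with $2\le q\le T^{-C}$ such that

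$$\int(g_1^2+g_1^{-1})\,d\nu\le e^q.$$

The dynamics is a symmetric Markov semigroup $P_s=e^{s\mathcal L}$ on $L^2(\nu)$, and $g_t=P_{t-1}g_1$. By convexity the same bound holds for $g_t$.

Let $1/p+1/q=1$. Interpolation gives $\|g_1\|_p\le\|g_1\|_2^{2/q}\le e$. The inequality $|\ln g|^q\le q^q(g+g^{-1})$ gives $\|\ln g_t\|_q\le Cq$.

By Stein's theorem [15], a symmetric Markov semigroup extends to an analytic family of contractions on $L^p$ in the sector $|\arg s|<\frac\pi2(1-|2/p-1|)$. Here that angle is $\pi/q$, so Cauchy's estimate yields $\|\mathcal LP_s\|_{p\to p}\le q/(2s)$. Therefore

$$4T\int|\nabla\sqrt{g_t}|^2d\nu=-\int(\mathcal Lg_t)\ln g_t\,d\nu\le\|\mathcal Lg_t\|_p\|\ln g_t\|_q\le\frac{Cq^2}{t-1}.\qquad\blacksquare$$

Let $Q$ be a cube of side $2L+1$, and $\partial Q$ its outer boundary. Given heights $y$ on $Q\cup\partial Q$, let $H_Q(v)$ be the energy as a function of the heights $v$ in $Q$, with the boundary held at $y$.

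Call $y$ *stable within $I$* if no continuous path in $I^Q$, starting from $y$, reaches $H_Q<H_Q(y)-\eta$ while keeping $H_Q<H_Q(y)+U-\eta$.

**Lemma 2.** *With overwhelming probability, $u(t)$ is stable within $[0,\Lambda]$ on every such cube, for every admissible $r$.*

*Proof.* We use a chain argument of the type in Ref. [16]. Fix $Q$ and the heights outside it. Divide $[0,\Lambda]^Q$ into $\mathcal N\le e^{Cn\ell}$ congruent cubic cells of side at most 1, so small that $H$ varies by at most $T$ on each.

Put $\psi=\sqrt{g_t}$, and let $\|\cdot\|_b$ denote the Lebesgue $L^2$ norm on $b$. For cells $b,b'$ sharing a face, integration along the direction joining them gives

$$\big|\|\psi\|_b-\|\psi\|_{b'}\big|\le\|\nabla\psi\|_{b\cup b'}.$$

Suppose $b$ contains an unstable point $y$. The cells met by its path contain a chain of distinct, face-adjacent cells from $b$ to some $b^*$. Along the chain $H\le H(y)+U-\eta+T$, and on $b^*$ one has $H\le H(y)-\eta+T$. Cauchy–Schwarz gives

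$$\|\psi\|_b^2\le2\|\psi\|_{b^*}^2+4\mathcal N\|\nabla\psi\|_{\rm chain}^2.$$

Since $H\ge H(y)-T$ on $b$, and $e^{U/T}=t$, it follows that

$$\int_b\psi^2e^{-H/T}\le Ce^{-\eta/T}\int_{[0,\Lambda]^Q}\big(\psi^2+\mathcal N t\,|\nabla\psi|^2\big)e^{-H/T}.$$

Sum over these cells, integrate over the outside heights, and apply Lemma 1. The probability of instability is at most

$$T^{-C}\mathcal N^2e^{-\eta/T}\le T^{-C}e^{Cn\ell-n\ell^2}.$$

A union bound over $Q$ and $r$ completes the proof. ∎

### C. Confinement of stable segments between gates

Let $a$ be an integer with $r^{\zeta_*}-1\le a\le\Lambda-r^{\zeta_*}$, and put $I_a=[a-W,a+2W]$. Define $\mathcal E_a(Q)$ as the event that:

- the medium is regular on $Q\times I_a$; and
- some $y$ with values in $[a,a+W]$ is stable within $I_a$.

The boundary values of $y$ are chosen freely in $[a,a+W]$. The event therefore depends only on the white noises at sites of $Q$ and heights within $1/2$ of $I_a$. Its probability $p(a)$ is independent of the position of $Q$.

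On this event, fix such a $y$ and put $\Omega=\prod_{z\in Q}[y_z,y_z+w+1]\subset I_a^Q$. The *valley* $\mathcal V$ is the connected component of $y$ in

$$\{v\in\Omega:\ H_Q(v)<H_Q(y)+U-\eta\}.$$

Its *rim* is its boundary relative to $\Omega$. On the rim, $H_Q=H_Q(y)+U-\eta$.

**Lemma 3.**

*(i) $|\partial_zH_Q(y)|\le1$ for every $z\in Q$.*

*(ii) On the closure of $\mathcal V$, each $v_z$ stays between the same two consecutive gate centres as $y_z$, at distance at least 1 from both. Moreover $v_z\le y_z+w$.*

*(iii) On the rim, $\sum_z(v_z-y_z)\ge1/\ell$.*

*Proof.* (i) Otherwise, move $y_z$ downhill by $1/\ell$. By the Hessian bound, the energy decreases monotonically, by at least $1/(2\ell)$. This exceeds $\eta$ by (S2), contradicting stability.

(ii) Suppose $v\in\mathcal V$ has $v_z$ within distance 1 of the centre of a gate contained in $I_a$. Throughout that gate,

$$\partial_z^2H_Q\le-M+1+2d+\kappa\le-2(U_1+1).$$

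Move $v_z$ by 1 in a direction in which the energy does not initially increase. The energy then falls monotonically by at least $U_1+1$, and ends below $H_Q(y)-\eta$. Since $\mathcal V$ is path connected, this contradicts stability. Both $[y_z-w,y_z]$ and $[y_z,y_z+w]$ contain gates, so (ii) follows by connectedness.

(iii) If the sum were smaller than $1/\ell$, part (i) and the Hessian bound would give $H_Q(v)-H_Q(y)\le3/(2\ell)<U-\eta$. ∎

### D. Blocking the wall with bent segments

**Lemma 4.** *If $p(a)\ge1/2$, then with overwhelming probability no site of the wall reaches height $a$ by time $t$.*

*Proof.* Centre $Q$ at an arbitrary site, taken as the origin.

*Step 1: bending.* For $j=1,\dots,K$, define

$$\varphi_z^j=4KW\,\frac{|z|^2}{L^2}-4jW,$$

where $|z|$ is the Euclidean norm. Then $\varphi^j\ge0$ on $\partial Q$ and $\varphi_0^j\le-4W$. On $Q$,

$$-4KW\le\varphi^j\le4dKW,\qquad \Delta\varphi^j=8dKW/L^2.$$

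By (S1), the intervals $I_a+\varphi_z^j$, $z\in Q$, lie in the track.

Let $V_z^j(v)=V_z(v+\varphi_z^j)$, with both underlying noises translated in the same way. Each $V^j$ has the law of $V$, and has its own gates. Translate the boundary heights too, and expand the elastic energy. Up to an additive constant,

$$H_Q(v+\varphi^j;V)=H_Q(v;V^j)+\sum_{z\in Q}\Phi_z(v_z), \tag{S3}$$

where

$$\Phi_z'(v)=-\Delta\varphi_z^j+f(v)-f(v+\varphi_z^j).$$

Since $\kappa\le L^{-2}$, we have $|\Phi_z'|\le\delta$ on $I_a$.

*Step 2: the sawtooth.* Consider the gates of $V_z^j$ contained in $I_a$. For consecutive centres $\gamma<\gamma'$ with $\gamma'-\gamma\le w$, set

$$h_z(v)=\frac{2\delta\,(v-\gamma)}{\int\rho},\qquad\gamma\le v<\gamma'.$$

Set $h_z=0$ elsewhere, and let $S_z=\rho*h_z$. Between such centres, $S'_z=2\delta$ at all distances greater than $1/2$ from them. In a regular medium, all consecutive centres satisfy the spacing condition.

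Define $\hat V=V^j-S$ by shifting the second white noise by $-\ell h$. The first noise, and hence the gates, are unchanged. Conditional on the first noise, this shift is deterministic. By (S2), its $L^2$ norm over $Q\times\mathbb R$ is at most

$$C\ell\,\delta w\sqrt{nW}\le C/\ell.$$

Shifting white noise changes its law, in total variation, by at most the norm of the shift. Hence $\hat V$ satisfies $\mathcal E_a(Q)$ with probability at least $p(a)-C/\ell\ge1/4$.

For different $j$, these events use disjoint regions of the original noises, because $3W+1<4W$. They are therefore independent. At least one occurs with probability at least $1-(3/4)^K$.

*Step 3: the raised barrier.* Fix a medium that is regular on the whole track and has such a $j$. Write $\varphi=\varphi^j$, and take $y,\Omega,\mathcal V$ from Section C for $\hat V$. With boundary heights $y+\varphi$, define the energy in the original medium

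$$G(v)=H_Q(v+\varphi;V)-H_Q(y+\varphi;V),\qquad v\in\Omega.$$

By (S3),

$$G(v)=H_Q(v;\hat V)-H_Q(y;\hat V)+\sum_z\int_{y_z}^{v_z}(\Phi_z'+S_z').$$

On the closure of $\mathcal V$, Lemma 3(ii) shows that every integrand lies in $[\delta,3\delta]$. Lemma 3(iii) and (S2) now give

$$G\ge U-\eta+\delta/\ell\ge U+2\eta\quad\text{on the rim}. \tag{S4}$$

By Lemma 3(i) and the Hessian bound, the small cube $\Omega_0=\prod_z[y_z,y_z+T]$ lies in $\mathcal V$, and $G\le5nT$ on it.

*Step 4: the escape time.* Let $Y$ be the Langevin process with energy $G$, reflected in $\Omega$ and driven by the same $\beta_z$ as the wall. Start it, independently of the noise, from $e^{-G/T}dv$ normalised on $\Omega_0$.

The measure $e^{-G/T}dv$ on $\Omega$ is invariant. So at all times the density of $Y$ is at most $T^{-n}e^{5n}e^{-G/T}$. For every $s\ge0$, therefore,

$$\mathbb P\big(G(Y(s))\ge U+\eta\big)\le\Big(\frac{w+1}{T}\Big)^ne^{5n}e^{-(U+\eta)/T}\le\frac{e^{2n\ell-n\ell^2}}{t}. \tag{S5}$$

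We have $|\nabla G|\le T^{-C}$ and $\eta\ge T$. Also, the oscillation of a reflected coordinate is bounded by that of its driving path. By (S4) and the strong Markov property, after reaching the rim $Y$ keeps $G\ge U+\eta$ for a further time $T^{C}$ with probability at least $1/2$.

Integrating (S5) over $[0,t+1]$ thus bounds the probability of reaching the rim by time $t$ by $T^{-C}e^{2n\ell-n\ell^2}$. With overwhelming probability, $Y$ stays in $\mathcal V$. In particular it never meets the upper faces of $\Omega$.

*Step 5: blocking.* By a union bound, Steps 1–4 succeed for all choices of the central site simultaneously. Let $\tau$ be the first time that any site of the wall reaches $a$.

Up to time $\min(\tau,t)$, we have $u\le a\le y+\varphi$ on $\partial Q$. Initially $u=0\le Y+\varphi$. The process $Y+\varphi$ solves (2) in the original medium, with only upward reflections. The wall is pushed upward only at height 0, where it does not exceed $Y+\varphi$.

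The no-passing rule therefore gives $u\le Y+\varphi$ on $Q$. At the centre,

$$u_0\le a+W+w-4W<a.$$

Every site is a centre, so $\tau>t$. ∎

### E. Extracting the roughness bounds

*Proof of Theorem 1.* Suppose a cube $\Gamma$ satisfies the hypotheses but violates (3). Put $a=\lfloor\min_\Gamma u_z(t)\rfloor$. By (S1), all its heights lie in $[a,a+W]$. There are at most $T^{-C}$ triples $(r,\Gamma,a)$, so it suffices to treat each separately.

If $p(a)\ge1/2$, Lemma 4 shows that with overwhelming probability the wall has not reached $a$.

Suppose instead that $p(a)<1/2$. The cube $\Gamma$ contains at least $\ell^2$ disjoint translates of $Q\cup\partial Q$. When the medium is regular and the conclusion of Lemma 2 holds, the wall itself witnesses $\mathcal E_a$ on each of them. These events are independent, so all occur with probability at most $2^{-\ell^2}$. ∎

*Proof of Theorem 2.* Let $m=\lfloor(\lfloor r_*\rfloor-1)/r\rfloor$, so that $mr\ge r_*/2\ge\ell^{12}/2$. Apply Theorem 1 to $\{0,\dots,mr\}$. With probability at least $1/3$, the width of this segment is at least $mr\ell^{-8}$, the medium is regular, and the conclusion of Lemma 2 holds.

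On this event, the argument of Lemma 3(i) gives $|\Delta u_z|\le1+|f|+|V'_z|\le2\ell$ along the segment. Between consecutive multiples of $r$, the wall therefore differs from its chord by at most $\ell r^2/4$. Since $r^2\le r_*\ell^{-12}$,

$$\sum_{i=0}^{m-1}|u_{(i+1)r}-u_{ir}|\ge\frac{mr}{\ell^8}-\frac{\ell r^2}{2}\ge\frac{mr}{2\ell^8}.$$

Taking expectations and using translation invariance gives $\mathbb E|u_r-u_0|\ge r/(6\ell^8)$. Jensen's inequality gives the bound for every $k\ge1$. ∎

### F. Overshoot in a linear field profile

*Proof of Theorem 3(a).* Put $\mathcal A=R^{-2}-\Delta$, and let

$$d\chi=-\mathcal A\chi\,ds+\sqrt{2T}\,d\beta,\qquad\chi(0)=0.$$

Each $\chi_z(s)$ is Gaussian with variance at most $TR^2$. Apply Gaussian tail bounds at integer times and Brownian maximal bounds in between. They give $|\chi_z(s)|\le\Lambda/100$ for all $z$ and $s\le t$, except with probability at most $CN^dt\,e^{-cR^2/T}$. This is at most $e^{-\ell^2}$, because $R\to\infty$ while $U\le U_1$.

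In a regular medium $|V'|\le\ell/10=\Lambda/(10R^2)$. The no-passing rule gives

$$0.4\Lambda\,(1-e^{-s/R^2})+\chi_z(s)\ \le\ u_z(s)\ \le\ 0.6\Lambda+\chi_z(s).$$

At time $t$ the wall is thus in $[\Lambda/3,2\Lambda/3]$. Here $r_*=R$, and Theorem 1 with $r=R$ proves (a). ∎

*Proof of Theorem 3(b).* We adapt the ground-state argument of Ref. [3] to the Gibbs state. First remove the two reflecting boundaries and put $v=u-\Lambda/2$. After translating $V$, the energy is $\frac12\langle v,\mathcal Av\rangle+\sum_zV_z(v_z)$, up to a constant. Let $F(V)$ be its free energy and $\nu$ its Gibbs measure.

Let $\theta$ be a deterministic function supported on $m$ sites, and set $V_z^\theta=V_z(\cdot+\theta_z)$. Completing the square gives

$$T\ln\int e^{\langle v,\mathcal A\theta\rangle/T}d\nu=\tfrac12\langle\theta,\mathcal A\theta\rangle+F(V)-F(V^\theta).$$

Condition on the disorder outside the support of $\theta$. The two free energies then have the same law, and each is a $\|\rho\|_2\sqrt m$-Lipschitz function of the remaining white noises. By Gaussian concentration, they differ by at most $\ell\sqrt m$ with overwhelming probability.

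Markov's inequality under $\nu$ then gives, again with overwhelming probability,

$$\langle v,\mathcal A\theta\rangle\le\tfrac12\langle\theta,\mathcal A\theta\rangle+2\ell\sqrt m.$$

Apply this to the optimal positive and negative multiples of $\theta$ to obtain

$$|\langle v,\mathcal A\theta\rangle|\le2\big(\langle\theta,\mathcal A\theta\rangle\,\ell\sqrt m\big)^{1/2}. \tag{S6}$$

Let $\mathcal G=\mathcal A^{-1}\mathbf 1_{\{0\}}$. For $d\le2$ and $N\ge R$, this massive Green function satisfies the standard bounds

$$\mathcal G_0\le CR^{2-d}\ell,\qquad 0\le\mathcal G_z\le CR^2e^{-c|z|/R}.$$

Using $\theta=\mathcal G$ and its translates in (S6) first gives $\max_z|v_z|\le T^{-C}$.

Next take $\theta=\mathcal G\,\mathbf 1_{|z|\le R\ell^2}$. Then $\mathcal A\theta$ differs from $\mathbf 1_{\{0\}}$ by at most $e^{-c\ell^2}$ at each site. Also $m\le C(R\ell^2)^d$ and $\langle\theta,\mathcal A\theta\rangle\le CR^{2-d}\ell$. Equation (S6) yields

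$$|v_0|\le CR^{(4-d)/4}\ell^{1+d/2}+o(1)\le R^{(4-d)/4}\ell^3.$$

A union bound extends this to every site. Finally, restoring the boundaries conditions $\nu$ on $\max_z|v_z|\le\Lambda/2$. With overwhelming probability over the disorder, that event has $\nu$-measure at least $1/2$. The conditioning therefore at most doubles the failure probability under $\nu$, which proves (b). ∎
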